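\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\one}{\mathbf 1}
\newcommand{\Rz}{\mathsf R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ch}{ch}

\title[Two Weight Riesz Inequalities Without Energy]
{Two Weight Inequalities for Riesz Transforms:\\ A Proof Without Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<d\le n$ with $d\ne n-1$, and let $\sigma$ and $w$ be weights on $\mathbb R^n$ that are
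uniformly of full dimension. A theorem of Lacey and Wick says that the $d$-dimensional Riesz
transform maps $L^2(\sigma)$ to $L^2(w)$ exactly when a Poisson $A_2$ condition, a testing
condition on cubes, and their duals hold. We give a short, deterministic proof. The functions are
expanded along a tree of Whitney cubes that avoid the zeros of the Riesz transform of the mass
outside their parent. On this tree the off-diagonal terms decay geometrically. No random grids,
energy inequalities, two weight Poisson inequalities, or recursion for the stopping form are needed.
The case $n=d=1$ is the two weight theorem for the Hilbert transform, for weights with no common
point mass.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\sigma$ and $w$ be weights on $\mathbb R^n$, that is, locally finite non-negative Borel
measures. For $0<d\le n$ put $k(x)\equiv x/|x|^{d+1}$. The subject of this paper is the inequality
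\begin{equation}\label{e:N}
\|\Rz^\varepsilon_\sigma f\|_w\le\mathscr N\|f\|_\sigma,
\qquad
\Rz^\varepsilon_\sigma f(x)\equiv\int_{|x-y|>\varepsilon}k(x-y)f(y)\,\sigma(dy),
\end{equation}
required for all $\varepsilon>0$ and all compactly supported $f\in L^2(\sigma)$. The norms are those
of $L^2(w)$ and $L^2(\sigma)$. It is to be compared with the $A_2$ and testing conditions
\begin{gather}
\label{e:A2}
w(Q)\int_{\mathbb R^n}\frac{\sigma(dy)}{\ell(Q)^{2d}+\dist(y,Q)^{2d}}\le\mathscr A_2,
\\
\label{e:test}
\int_Q|\Rz^\varepsilon_\sigma\one_Q|^2\,dw\le\mathscr T^2\sigma(Q),
\end{gather}
required for all cubes $Q$ and all $\varepsilon>0$. Here $\ell(Q)$ is the side length of $Q$. The
\emph{dual} of a condition is the same condition with $\sigma$ and $w$ exchanged. The constants
$\mathscr A_2$ and $\mathscr T$ always serve for the dual conditions as well.

Following Lacey and Wick \cite{LW}, call a weight $\mu$ \emph{uniformly of full dimension}, with
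constant $0<\eta<1$, if for every cube $Q$ and every unit vector $e$,
\begin{equation}\label{e:ufd}
\int_Q\int_Q\frac{|e\cdot(x-x')|}{|x-x'|}\,\mu(dx)\,\mu(dx')\ge\eta\,\mu(Q)^2 .
\end{equation}
The numerator is the distance from $x'$ to the hyperplane $x+e^\perp$. We give the integrand the
value $1$ on the diagonal, which is the least restrictive reading. We prove their theorem.

\begin{theorem}[Lacey--Wick]\label{t:main}
Let $0<d\le n$ and $d\ne n-1$. Let $\sigma$ and $w$ be uniformly of full dimension with constant
$\eta$, and have no common point mass. Then \eqref{e:N} holds if and only if \eqref{e:A2},
\eqref{e:test} and their duals hold. The best constants satisfy
\[
\mathscr N\simeq\mathscr R\equiv\mathscr A_2^{1/2}+\mathscr T,
\]
with implied constants depending only on $n$, $d$ and $\eta$.
\end{theorem}

The absence of common point masses is also a side condition in \cite{LW}. It follows from
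\eqref{e:A2}, so it is an assumption only for the necessity of that condition. It is automatic if
the integrand in \eqref{e:ufd} is read as $0$ on the diagonal, since then neither weight can have an
atom. With our reading, every weight on the line satisfies \eqref{e:ufd}. The theorem therefore
contains the two weight theorem for the Hilbert transform of Lacey, Sawyer, Shen and Uriarte-Tuero
\cite{LSSU} and Lacey \cite{L}, and we reprove that result along the way.

As in \cite{LW}, the restriction on $d$ enters through the identity
\begin{equation}\label{e:div}
\operatorname{div}k(x)=(n-d-1)\,|x|^{-d-1}.
\end{equation}
Lacey and Wick use it to pass to an energy inequality. They then follow the method of
\cite{LSSU,L,H}: random grids and good cubes, a functional energy inequality obtained from a two
weight inequality for a Poisson operator, and Lacey's recursion for the stopping form. They also
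need the surgery of Nazarov, Treil and Volberg \cite{NTV1}. Sawyer, Shen and Uriarte-Tuero
\cite{SSU,SSU2} prove closely related theorems through energy, and recent work such as \cite{LSSW}
takes the same route. For doubling weights see also \cite{ASU}.

Our proof uses none of these tools. Its elements, and their sources, are as follows.

(1) The main difficulty is a function $\varphi=\Rz_\sigma\one_{F\setminus Q}$ on a cube
$Q\subset F$. Testing controls its norm in $L^2(Q;w)$. It does not control its gradient, because $w$
may be concentrated near the zeros of $\varphi$. This is how the pivotal condition of \cite{NTV2}
fails in the example of \cite{LSU}. By \eqref{e:div}, however, the zeros lie locally on an almost
flat hypersurface. We take the \emph{children} of $Q$ to be Whitney cubes relative to $\partial Q$
and to these hypersurfaces. On such cubes the size of $\varphi$ does control its gradient
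(Lemma~\ref{l:partition}). Iterating gives a tree along which the martingale differences of
$\varphi$ decay geometrically. This choice of filtration is the main new point.

(2) Distinct children of a cube interact through a positive operator, which is bounded by the $A_2$
constant alone (Lemma~\ref{l:hardy}). On the line this is Muckenhoupt's Hardy inequality \cite{Mu},
which is also used in the earlier work on the Hilbert transform. For general weights in the plane,
estimates of this kind fail, as Grigoriadis and Paparizos showed \cite{GP}. We prove that
\eqref{e:ufd} restores them. This is our only use of \eqref{e:ufd}.

(3) Weighted martingale expansions, the splitting into `above' and `below' forms, stopping cubes and
the paraproduct estimate come from \cite{NTV1,NTV2,LSSU}. Our second stopping rule is modeled on the
pivotal and energy stopping rules of \cite{NTV2,LSSU}.

(4) The passage to a fixed truncation in \S\ref{s:initial} follows Hyt\"onen \cite[\S2]{H}. The
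necessity of the $A_2$ condition is known \cite{SSU}, and \S\ref{s:nec} gives a version of the
usual argument.

\section{Conventions}

\begin{itemize}
\item Implied constants depend only on $n$, $d$ and $\eta$. The functions $f$ and $g$ are real
valued, so $\Lambda_\varepsilon(f,g)\equiv\langle\Rz^\varepsilon_\sigma f,g\rangle_w$ is a vector in
$\mathbb R^n$. Since $k$ is odd,
$\Lambda_\varepsilon(f,g)=-\langle\Rz^\varepsilon_w g,f\rangle_\sigma$. We drop $\varepsilon$ for
the untruncated integral, which is only used where it converges absolutely.

\item Cubes are half open, with sides parallel to the axes. The center of $Q$ is $x_Q$, and $MQ$ is
the concentric cube of side $M\ell(Q)$. Two cubes \emph{touch} if their closures meet. The
$\sigma$-average of $f$ over $Q$ is $[f]^\sigma_Q$, taken to be $0$ if $\sigma(Q)=0$.

\item A cube is \emph{admissible} if the boundaries of all its dyadic subcubes, itself included, are
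$(\sigma+w)$-null. Only countably many hyperplanes perpendicular to a given axis carry mass, so
almost every translate of a cube is admissible.

\item A family $\mathcal S$ of cubes from one dyadic grid is \emph{$\sigma$-sparse} if, for each
$S\in\mathcal S$, the points of $S$ that lie in no smaller member of $\mathcal S$ have
$\sigma$-measure $\gtrsim\sigma(S)$. These sets are disjoint, so the $L^2(\sigma)$ bound for the
dyadic maximal function gives
\begin{equation}\label{e:sparse}
\sum_{S\in\mathcal S}\bigl([\,|f|\,]^\sigma_S\bigr)^2\sigma(S)\lesssim\|f\|_\sigma^2 .
\end{equation}

\item We quote two other standard facts. There are $2^n$ dyadic grids such that every cube $Q$ lies
in a cube of one of them with side at most $6\ell(Q)$; see \cite{HP}. A real valued Lipschitz
function on a subset of $\mathbb R^n$ extends to $\mathbb R^n$ with the same Lipschitz constant
\cite{Mc}.

\item Until \S\ref{s:nec} we assume \eqref{e:ufd} for both weights, and \eqref{e:A2}, \eqref{e:test}
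and their duals with positive constants. These hypotheses are symmetric in $\sigma$ and $w$. The
$A_2$ conditions imply, for all cubes $Q$ and all $r>0$,
\begin{gather}
\label{e:tail}
\sigma(Q)\sum_{j\ge0}\frac{w(2^jQ)}{\ell(2^jQ)^{2d}}\lesssim\mathscr A_2,
\\
\label{e:scale}
r^{-d}\iint_{|x-y|\le r}|f(y)g(x)|\,\sigma(dy)\,w(dx)
\lesssim\mathscr A_2^{1/2}\|f\|_\sigma\|g\|_w .
\end{gather}
For the first, sum a geometric series under the integral. For the second, tile $\mathbb R^n$ by
cubes of side $r$ and apply Cauchy--Schwarz. By \eqref{e:scale}, replacing our truncations by the
usual smooth ones changes $\mathscr N$ and $\mathscr T$ by $O(\mathscr A_2^{1/2})$. The argument of
\S\ref{s:nec} applies to either kind, so the theorem does not depend on this choice.
\end{itemize}

\section{Hardy Inequalities}

\begin{definition}\label{d:flat}
A function $u\colon\mathbb R^n\to\mathbb R$ is \emph{flat} if there is a unit vector $e$ such that
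\[
|u(x)-u(x')-e\cdot(x-x')|\le\tfrac\eta4|x-x'|,\qquad x,x'\in\mathbb R^n .
\]
\end{definition}

Flat functions are $2$-Lipschitz, and the signed distance to a hyperplane is flat. The next lemma
says that interactions across the zero set of a flat function require no cancellation.

\begin{lemma}[Hardy Inequality]\label{l:hardy}
If $u$ is flat and $f,g\ge0$, then
\[
\iint\frac{f(y)g(x)}{(|x-y|+|u(x)|)^d}\,\sigma(dy)\,w(dx)
\lesssim\mathscr A_2^{1/2}\|f\|_\sigma\|g\|_w .
\]
\end{lemma}

\begin{proof}
The diagonal is $\sigma\times w$-null, as there is no common point mass. For $x\ne y$ put
$\rho=|x-y|+|u(x)|$. One of the $2^n$ grids has a cube $I$ containing $x$ and $y$ with
$2\rho\le\ell(I)\le12\rho$. Since $u$ is $2$-Lipschitz,
\begin{equation}\label{e:near}
|u|\le3\sqrt n\,\ell(I)\quad\text{on }I .
\end{equation}
By monotone convergence, it is enough to prove
\begin{equation}\label{e:dyadic}
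\sum_{I\in\mathcal I}\ell(I)^{-d}\int_If\,d\sigma\int_Ig\,dw
\lesssim\mathscr A_2^{1/2}\|f\|_\sigma\|g\|_w
\end{equation}
for a finite family $\mathcal I$ of cubes from one grid, each satisfying \eqref{e:near} and
$\sigma(I)w(I)>0$.

\smallskip
\emph{Two sparse families.} Put $M=1+48\sqrt n/\eta$. Start $\mathcal S_\sigma$ with the maximal
cubes of $\mathcal I$. Whenever $S$ has been selected, select also the maximal $I\in\mathcal I$ with
$I\subsetneq S$ and $\sigma(S\cap MI)\le\frac\eta8\sigma(S)$, and call these the successors of $S$.
For $I\in\mathcal I$, let $S_\sigma(I)$ be the smallest member of $\mathcal S_\sigma$ containing
$I$. Then
\begin{equation}\label{e:heavy}
\sigma(S\cap MI)>\tfrac\eta8\sigma(S)\qquad\text{if }S_\sigma(I)=S .
\end{equation}
Define $\mathcal S_w$ and $S_w(I)$ in the same way from $w$.

We claim that $\mathcal S_\sigma$ is $\sigma$-sparse. Let $E$ be the union of the successors of $S$,
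and for $x\in E$ let $I_x$ be the successor containing $x$. The pairs $(x,x')\in E\times E$ with
$x'\in MI_x$ or $x\in MI_{x'}$ have $\sigma\times\sigma$-measure at most $\frac\eta4\sigma(S)^2$.
Every other pair in $E\times E$ satisfies
\[
|x-x'|\ge\tfrac{M-1}2\max\{\ell(I_x),\ell(I_{x'})\}.
\]
For such a pair, \eqref{e:near} shows that $|u(x)|$ and $|u(x')|$ are at most $\frac\eta8|x-x'|$.
Hence $|e\cdot(x-x')|\le\frac\eta2|x-x'|$, with $e$ as in Definition~\ref{d:flat}. Now
\eqref{e:ufd} on the cube $S$ gives
\[
\eta\,\sigma(S)^2\le\tfrac\eta4\sigma(S)^2+\tfrac\eta2\sigma(S)^2+2\sigma(S)\sigma(S\setminus E).
\]
So $\sigma(S\setminus E)\ge\frac\eta8\sigma(S)$, as claimed. Likewise $\mathcal S_w$ is $w$-sparse.

\smallskip
\emph{The coefficients.} For $S\in\mathcal S_\sigma$ and $S'\in\mathcal S_w$, let
$\mathcal I(S,S')$ consist of the $I\in\mathcal I$ with $S_\sigma(I)=S$ and $S_w(I)=S'$. Put
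\[
\alpha(S,S')\equiv\sigma(S)^{1/2}w(S')^{1/2}\sum_{I\in\mathcal I(S,S')}\ell(I)^{-d}.
\]
The cubes $MI$ of a given size have bounded overlap. By \eqref{e:heavy}, $\mathcal I(S,S')$
therefore has boundedly many cubes of each size, and the last sum is comparable to its largest term.
Using \eqref{e:heavy} for both weights, we obtain
\[
\sum_{S'}\alpha(S,S')^2
\lesssim\sum_{I:\,S_\sigma(I)=S}\frac{\sigma(S\cap MI)\,w(MI)}{\ell(I)^{2d}}
=\int_S\ \sum_{\substack{I:\,S_\sigma(I)=S\\ y\in MI}}\frac{w(MI)}{\ell(I)^{2d}}\ \sigma(dy).
\]
Fix $y$ for which the inner sum is not empty. Let $I_0$ be a smallest cube in it, and let
$Q=4MI_0$. The sum has boundedly many cubes $I$ of side $2^j\ell(I_0)$, and each has
$MI\subset2^jQ$. By \eqref{e:tail} and \eqref{e:heavy}, the inner sum is
$\lesssim\mathscr A_2/\sigma(Q)\lesssim\mathscr A_2/\sigma(S)$. This proves the first of the
following bounds, and the second is its dual:
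\begin{equation}\label{e:rows}
\sup_S\sum_{S'}\alpha(S,S')^2\lesssim\mathscr A_2,
\qquad
\sup_{S'}\sum_{S}\alpha(S,S')^2\lesssim\mathscr A_2 .
\end{equation}

\smallskip
\emph{Summation.} Put $a_S=[f]^\sigma_S\,\sigma(S)^{1/2}$ and $b_{S'}=[g]^w_{S'}\,w(S')^{1/2}$. The
left side of \eqref{e:dyadic} is at most $\sum\alpha(S,S')a_Sb_{S'}$, summed over the pairs for
which $\mathcal I(S,S')$ is not empty. The two cubes of such a pair are nested. If $S'\subset S$,
then $S=S_\sigma(S')$, so each $S'$ occurs in at most one pair of this kind. By Cauchy--Schwarz,
\eqref{e:rows} and \eqref{e:sparse}, these pairs contribute at most
\[
\Bigl[\sum_Sa_S^2\sum_{S'}\alpha(S,S')^2\Bigr]^{1/2}\Bigl[\sum_{S'}b_{S'}^2\Bigr]^{1/2}
\lesssim\mathscr A_2^{1/2}\|f\|_\sigma\|g\|_w .
\]
The pairs with $S\subset S'$ are treated symmetrically.
\end{proof}

For a family $\mathcal P$ of disjoint cubes, define the positive form
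\[
H_{\mathcal P}(f,g)\equiv\sum_{\substack{K,K'\in\mathcal P\\K\ne K'}}
\int_K\int_{K'}\frac{|f(y)g(x)|}{|x-y|^d}\,\sigma(dy)\,w(dx).
\]

\begin{corollary}\label{c:hardy}
Let $\mathcal P$ be a family of disjoint cubes from one dyadic grid. Suppose that there are flat
functions $u_1,\dots,u_s$, with $s\le2n$, such that $\min_i|u_i|\lesssim\ell(K)$ on each
$K\in\mathcal P$. Then $H_{\mathcal P}(f,g)\lesssim\mathscr A_2^{1/2}\|f\|_\sigma\|g\|_w$.
\end{corollary}

\begin{proof}
By symmetry we need only treat the terms with $\ell(K)\le\ell(K')$. Let $x\in K$ and $y\in K'$. If
the two cubes do not touch, then $|x-y|\ge\ell(K)\gtrsim\min_i|u_i(x)|$. The sum of all such terms
is controlled by Lemma~\ref{l:hardy}, applied once to each $u_i$.

For the remaining terms, fix $K'$. Let $U(K')$ be the union of the other cubes of $\mathcal P$ that
touch $K'$ and are no larger than it. If $x\in U(K')$ and $y\in K'$, the segment from $x$ to $y$
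meets a face of $K'$. Thus $|v(x)|\le|x-y|$, where $v$ is the signed distance to the hyperplane
containing that face. Applying Lemma~\ref{l:hardy} to these $2n$ functions $v$, we see that $K'$
contributes
$\lesssim\mathscr A_2^{1/2}\|f\one_{K'}\|_\sigma\|g\one_{U(K')}\|_w$.
A dyadic cube touches at most $3^n$ disjoint dyadic cubes of its own size or larger. So the sets
$U(K')$ have bounded overlap, and Cauchy--Schwarz in $K'$ finishes the proof.
\end{proof}

\section{Adapted Partitions}

The next lemma produces the children of a cube. It is the only place where $d\ne n-1$ is needed.

\begin{lemma}[Adapted Partition]\label{l:partition}
Let $Q$ be an admissible cube, and let $\mu,\nu$ be finite non-negative measures with
$\mu(Q)=\nu(Q)=0$. On the interior of $Q$ put $\varphi=k*\mu$ and $\psi=k*\nu$. There is a family
$\ch(Q)$ of disjoint dyadic subcubes of $Q$, covering $Q$ up to a $(\sigma+w)$-null set, with these
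properties.
\begin{enumerate}
\item[(a)] Each $K\in\ch(Q)$ has $\diam K\le\dist(K,Q^c)$. In particular $\ell(K)\le\ell(Q)/2$.
\item[(b)] $H_{\ch(Q)}(f,g)\lesssim\mathscr A_2^{1/2}\|f\|_\sigma\|g\|_w$ for all $f$ and $g$.
\item[(c)] Let $j\ge0$, and let $\mathcal J$ be a family of disjoint cubes $J$, each contained in
some $K\in\ch(Q)$ with $\ell(J)\le2^{-j}\ell(K)$. Then
\[
\sum_{J\in\mathcal J}\int_J\bigl|\varphi-[\varphi]^w_J\bigr|^2\,dw
\lesssim4^{-j}\int_Q|\varphi|^2\,dw .
\]
The same holds with $(\psi,\sigma)$ in place of $(\varphi,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\theta<1$ be a constant, depending on $n,d,\eta$, to be fixed below. Let $\mathcal W$ consist
of the maximal dyadic subcubes $W$ of $Q$ with $\diam W\le\theta\dist(W,Q^c)$. They partition the
interior of $Q$. By maximality, $\dist(x,Q^c)\lesssim\ell(W)$ for $x\in W$. So
Corollary~\ref{c:hardy} applies to $\mathcal W$, with the signed distances to the $2n$ hyperplanes
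bounding $Q$.

\smallskip
\emph{A flat function for each $W$.} Suppose first that $\int_W|\varphi|^2\,dw>0$. Then $\mu\neq0$,
and we put
\[
p=\int|x_W-y|^{-d-1}\,\mu(dy)>0 .
\]
For $x\in W$ and $y\notin Q$ we have $|x-y|\simeq|x_W-y|$. The bounds
$|\nabla k(z)|\le C|z|^{-d-1}$ and $|\nabla^2k(z)|\le C|z|^{-d-2}$ therefore give
\begin{equation}\label{e:grad}
|\nabla\varphi(x)|\le Cp,\qquad|\nabla\varphi(x)-\nabla\varphi(x_W)|\le C\theta p,\qquad x\in W,
\end{equation}
where $C$ depends only on $n$ and $d$. By \eqref{e:div},
$\operatorname{div}\varphi(x_W)=(n-d-1)p$. Hence some component $\varphi_i$ has
\begin{equation}\label{e:gamma}
\gamma\equiv|\nabla\varphi_i(x_W)|\ge|n-d-1|\,p/n .
\end{equation}
All but countably many of the level sets $\{x\in W:\varphi_i(x)=c\}$ are $(\sigma+w)$-null. Choose
such a level $c$, so close to zero that $c^2w(W)\le\int_W|\varphi|^2\,dw$. Put
\[
u_W=(\varphi_i-c)/\gamma\quad\text{on }W,\qquad e=\nabla\varphi_i(x_W)/\gamma .
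\]
Fix $\theta$ so that $Cn\theta\le\frac\eta4|n-d-1|$. Then $|\nabla u_W-e|\le\eta/4$ on the convex
set $W$, so $u_W(x)-e\cdot x$ is $\eta/4$-Lipschitz there. Extending this function to
$\mathbb R^n$ makes $u_W$ flat.

If instead $\int_W|\varphi|^2\,dw=0$, let $u_W$ be the signed distance to a hyperplane bounding $W$.
In both cases $u_W$ is flat, and its zero set in $W$ is $(\sigma+w)$-null. Construct $v_W$ in the
same way from $\psi$ and $\sigma$.

\smallskip
\emph{The partition.} Let $\mathcal P_W$ consist of the maximal dyadic cubes $K\subset W$ such that
\begin{equation}\label{e:child}
\ell(K)\le\min\{|u_W(x)|,|v_W(x)|\}\qquad\text{for all }x\in K,
\end{equation}
and let $\ch(Q)=\bigcup_{W\in\mathcal W}\mathcal P_W$. By continuity, $\mathcal P_W$ covers every
point of $W$ at which neither $u_W$ nor $v_W$ vanishes. So $\ch(Q)$ covers almost all of $Q$.
Property (a) is inherited from $\mathcal W$.

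If $\mathcal P_W=\{W\}$, then $H_{\mathcal P_W}=0$. Otherwise \eqref{e:child} fails for the dyadic
parent of each $K\in\mathcal P_W$. Since $u_W$ and $v_W$ are $2$-Lipschitz, it follows that
$\min\{|u_W|,|v_W|\}\lesssim\ell(K)$ on $K$, and Corollary~\ref{c:hardy} applies to $\mathcal P_W$.
Property (b) now follows by Cauchy--Schwarz from
\[
H_{\ch(Q)}(f,g)\le H_{\mathcal W}(f,g)+\sum_{W\in\mathcal W}H_{\mathcal P_W}(f\one_W,g\one_W).
\]

For (c), consider the cubes of $\mathcal J$ inside one $W$. If $\int_W|\varphi|^2\,dw=0$, they
contribute nothing. Otherwise $|\nabla\varphi|\lesssim\gamma$ on $W$, by \eqref{e:grad} and
\eqref{e:gamma}. For $x\in J\subset K\in\mathcal P_W$, condition \eqref{e:child} then gives
\[
\bigl|\varphi(x)-[\varphi]^w_J\bigr|\lesssim\gamma\,\ell(J)\le2^{-j}\gamma\,\ell(K)
\le2^{-j}|\varphi_i(x)-c| ,
\]
provided $w(J)>0$. By the choice of $c$, we have
$\int_W|\varphi_i-c|^2\,dw\le4\int_W|\varphi|^2\,dw$. Square, integrate over $J$, and sum over $J$
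and $W$. The proof for $\psi$ is the same.
\end{proof}

\section{The Reduction to Two Forms}

\subsection{Initial Steps}\label{s:initial}

A \emph{step function} on a cube $Q^0$ is a finite linear combination of indicators of its dyadic
subcubes. Sufficiency in Theorem~\ref{t:main} reduces to the following estimate.

\begin{lemma}\label{l:step}
If $f$ and $g$ are step functions on an admissible cube $Q^0$, then
\[
\limsup_{\varepsilon\to0}|\Lambda_\varepsilon(f,g)|\lesssim\mathscr R\|f\|_\sigma\|g\|_w .
\]
\end{lemma}

\begin{proof}[Proof that $\mathscr N\lesssim\mathscr R$]
Fix $\varepsilon>0$. It suffices to bound $\Lambda_\varepsilon(f,g)$ for compactly supported $f$ and
$g$. Choose an admissible $Q^0$ containing both supports, with $\ell(Q^0)>\varepsilon$. The
truncated kernel is bounded, so by density we may take $f$ and $g$ to be step functions on $Q^0$.

Divide $Q^0$ into dyadic subcubes of a common side length in $(\varepsilon,2\varepsilon]$, and write
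$I\sim I'$ if two of these touch or coincide. Any other two are more than $\varepsilon$ apart. Hence,
for $0<\varepsilon'<\varepsilon$,
\[
\Lambda_\varepsilon(f,g)=\Lambda_{\varepsilon'}(f,g)
-\sum_{I\sim I'}\Lambda_{\varepsilon'}(f\one_{I'},g\one_I)
+\sum_{I\sim I'}\Lambda_\varepsilon(f\one_{I'},g\one_I).
\]
The last sum involves only points with $|x-y|\simeq\varepsilon$, and is controlled by
\eqref{e:scale}. In the finitely many other terms, let $\varepsilon'\to0$ and apply
Lemma~\ref{l:step}. The result follows, since
$\sum_{I\sim I'}\|f\one_{I'}\|_\sigma\|g\one_I\|_w\le3^n\|f\|_\sigma\|g\|_w$.
\end{proof}

Now fix $Q^0$, $f$ and $g$ as in Lemma~\ref{l:step}. Fix also $m\ge1$ such that $f$ and $g$ are
constant on the dyadic subcubes of side $2^{-m}\ell(Q^0)$.

\subsection{Stopping Data}

We construct a tree $\mathcal Q$ of dyadic subcubes of $Q^0$, with generations $0,\dots,m$, together
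with two stopping families $\mathcal F,\mathcal G\subset\mathcal Q$. For $Q\in\mathcal Q$, write
$\pi Q$ for its parent \emph{in the tree}. Write $F(Q)$ and $G(Q)$ for the smallest members of
$\mathcal F$ and $\mathcal G$ that contain $Q$.

The root $Q^0$ belongs to $\mathcal F$ and to $\mathcal G$. Its children are given by
Lemma~\ref{l:partition} with $\mu=\nu=0$. Suppose that $Q$ has just been produced as a child, so that
$F=F(\pi Q)$ and $G=G(\pi Q)$ are known. Define
\[
\varphi_Q\equiv\Rz_\sigma\one_{F\setminus Q},\qquad\psi_Q\equiv\Rz_w\one_{G\setminus Q}
\]
on the interior of $Q$, and extend both by zero. Put $Q$ in $\mathcal F$ if either
\begin{enumerate}
\item (large average) $[\,|f|\,]^\sigma_Q>4\,[\,|f|\,]^\sigma_F$, or
\item (large transform) $\|\varphi_Q\|_w^2>16\,\mathscr T^2\sigma(Q)$.
\end{enumerate}
Dually, put $Q$ in $\mathcal G$ if $[\,|g|\,]^w_Q>4\,[\,|g|\,]^w_G$ or
$\|\psi_Q\|_\sigma^2>16\,\mathscr T^2w(Q)$. If $Q$ is in generation $m$, it is a \emph{leaf} and has
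no children. Otherwise its children $\ch(Q)$ are given by Lemma~\ref{l:partition} with
$\mu=\one_{F\setminus Q}\,\sigma$ and $\nu=\one_{G\setminus Q}\,w$. Thus property (c) holds for
$\varphi_Q$ and $\psi_Q$, whether or not $Q$ is a stopping cube.

Each generation partitions $Q^0$ up to a $(\sigma+w)$-null set. Side lengths at least halve from one
generation to the next, so $f$ and $g$ are constant on the leaves.

For $F\in\mathcal F$, let $\mathcal F(F)$ be the family of maximal members of $\mathcal F$ strictly
inside $F$. At each interior point of $Q\in\mathcal F(F)$, we have
$\varphi_Q=\Rz^\varepsilon_\sigma\one_F-\Rz^\varepsilon_\sigma\one_Q$ once $\varepsilon$ is small.
These cubes are disjoint, so Fatou's lemma and \eqref{e:test} give
\begin{equation}\label{e:pack}
\sum_{Q\in\mathcal F(F)}\|\varphi_Q\|_w^2
\le2\mathscr T^2\sigma(F)+2\mathscr T^2\sum_{Q\in\mathcal F(F)}\sigma(Q)
\le4\mathscr T^2\sigma(F).
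\end{equation}
The cubes of $\mathcal F(F)$ that satisfy (2) therefore have total measure at most $\sigma(F)/4$. The
same is clearly true of those that satisfy (1). Hence $\mathcal F$ is $\sigma$-sparse. Likewise
$\mathcal G$ is $w$-sparse.

\subsection{Decomposition of the Form}

All operations on $f$ refer to $\sigma$, and all operations on $g$ refer to $w$. For
$Q\in\mathcal Q$, put $f_Q=[f]^\sigma_Q$ and $\delta_Qf=f_Q-f_{\pi Q}$, with
$\delta_{Q^0}f=f_{Q^0}$. Let $\ch^j(Q)$ be the descendants of $Q$ that are $j$ generations below it,
so that $\ch^0(Q)=\{Q\}$. Define
\[
\Delta_Qf\equiv\sum_{K\in\ch(Q)}(\delta_Kf)\one_K,\qquad
D^j_Qf\equiv\sum_{J\in\ch^j(Q)}\Delta_Jf,\qquad
P_Qf\equiv(f-f_Q)\one_Q .
\]
Almost everywhere,
\[
f=\sum_{Q\in\mathcal Q}(\delta_Qf)\one_Q,\qquad
P_Qf=\sum_{K\in\mathcal Q:\,K\subsetneq Q}(\delta_Kf)\one_K=\sum_{j\ge0}D^j_Qf .
\]
The martingale differences $\Delta_Qf$ have mean zero and are orthogonal. So, for each $j\ge0$,
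\begin{equation}\label{e:orth}
\sum_Q|\delta_Qf|^2\sigma(Q)=\|f\|_\sigma^2,\qquad
\sum_Q\|D^j_Qf\|_\sigma^2\le\|f\|_\sigma^2 .
\end{equation}
The same statements hold for $g$. A point lies in at most $m+1$ cubes of $\mathcal Q$, and $f$, $g$
and the truncated kernel are bounded. This justifies the rearrangements made below for fixed
$\varepsilon$.

Two cubes of $\mathcal Q$ are equal, strictly nested, or disjoint. Expand $f$ and $g$, and group the
disjoint pairs by their smallest common ancestor. This gives
\begin{equation}\label{e:split}
\Lambda_\varepsilon(f,g)=\sum_Q(\delta_Qf)(\delta_Qg)\Lambda_\varepsilon(\one_Q,\one_Q)
+B^{\textup{above}}_\varepsilon+B^{\textup{below}}_\varepsilon+B^{\textup{disjoint}}_\varepsilon,
\end{equation}
where
\begin{gather*}
B^{\textup{above}}_\varepsilon\equiv\sum_Q(\delta_Qf)\Lambda_\varepsilon(\one_Q,P_Qg),\qquad
B^{\textup{below}}_\varepsilon\equiv\sum_Q(\delta_Qg)\Lambda_\varepsilon(P_Qf,\one_Q),
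\\
B^{\textup{disjoint}}_\varepsilon\equiv\sum_Q\ \sum_{\substack{K,K'\in\ch(Q)\\K\ne K'}}
\Lambda_\varepsilon(\one_{K'}P_Qf,\one_KP_Qg).
\end{gather*}
By \eqref{e:test}, $|\Lambda_\varepsilon(\one_Q,\one_Q)|\le\mathscr T\sigma(Q)^{1/2}w(Q)^{1/2}$. By
\eqref{e:orth}, the first sum in \eqref{e:split} is then at most $\mathscr T\|f\|_\sigma\|g\|_w$ in
length. Lemma~\ref{l:step} thus follows from the next two lemmas.

\begin{lemma}[Above Form]\label{l:above}
We have
$\limsup_{\varepsilon\to0}|B^{\textup{above}}_\varepsilon|\lesssim\mathscr T\|f\|_\sigma\|g\|_w$, and
likewise for $B^{\textup{below}}_\varepsilon$.
\end{lemma}

\begin{lemma}[Disjoint Form]\label{l:disjoint}
We have
$\limsup_{\varepsilon\to0}|B^{\textup{disjoint}}_\varepsilon|
\lesssim\mathscr A_2^{1/2}\|f\|_\sigma\|g\|_w$.
\end{lemma}

In both proofs the truncation is removed in the same way. Let $\Omega$ be the set of pairs $(x,y)$
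that lie in distinct leaves. Such a pair lies in distinct children of some $Q\in\mathcal Q$. By
Lemma~\ref{l:partition}(b), and Cauchy--Schwarz within each generation,
\begin{equation}\label{e:dominate}
\iint_\Omega\frac{\sigma(dy)\,w(dx)}{|x-y|^d}\le\sum_QH_{\ch(Q)}(\one_Q,\one_Q)
\lesssim m\,\mathscr A_2^{1/2}\sigma(Q^0)^{1/2}w(Q^0)^{1/2}<\infty .
\end{equation}
This bound is used only for dominated convergence, so the dependence on $m$ is harmless.

\section{The Above Form}

We prove Lemma~\ref{l:above}. The construction of the tree is symmetric in $(\sigma,f,\mathcal F)$
and $(w,g,\mathcal G)$, so it is enough to treat $B^{\textup{above}}_\varepsilon$. For $Q\ne Q^0$ put
\[
c_Q\equiv\begin{cases}-\delta_Qf,&Q\notin\mathcal F,\\ f_{\pi Q},&Q\in\mathcal F.\end{cases}
\]
In the first case $F(Q)=F(\pi Q)$, and in the second $F(Q)=Q$. In both cases,
\[
(\delta_Qf)\one_Q=f_Q\one_{F(Q)}-f_{\pi Q}\one_{F(\pi Q)}+c_Q\one_{F(\pi Q)\setminus Q}.
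\]
For $Q=Q^0$ the same identity holds with only the first term on the right. Insert this into
$B^{\textup{above}}_\varepsilon$. The first two terms combine, because
$P_Qg-\sum_{K\in\ch(Q)}P_Kg=\Delta_Qg$. We obtain
\begin{equation}\label{e:two}
B^{\textup{above}}_\varepsilon
=\sum_{F\in\mathcal F}\Lambda_\varepsilon\Bigl(\one_F,\sum_{Q:\,F(Q)=F}f_Q\Delta_Qg\Bigr)
+\sum_{Q\ne Q^0}c_Q\Lambda_\varepsilon(\one_{F(\pi Q)\setminus Q},P_Qg).
\end{equation}

The first sum is a paraproduct. By stopping rule (1), $|f_Q|\le4[\,|f|\,]^\sigma_F$ when $F(Q)=F$.
Testing, orthogonality and \eqref{e:sparse} bound this sum, uniformly in $\varepsilon$, by
\[
4\mathscr T\sum_{F\in\mathcal F}[\,|f|\,]^\sigma_F\,\sigma(F)^{1/2}
\Bigl[\sum_{Q:\,F(Q)=F}\|\Delta_Qg\|_w^2\Bigr]^{1/2}
\lesssim\mathscr T\|f\|_\sigma\|g\|_w .
\]

The second sum in \eqref{e:two} is the integral of the truncated kernel against a bounded function
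that vanishes almost everywhere off $\Omega$. By \eqref{e:dominate}, it converges as
$\varepsilon\to0$ to $\sum_{Q\neq Q^0}c_Q\langle\varphi_Q,P_Qg\rangle_w$. Two estimates control this
limit. First, use stopping rule (2) for $Q\notin\mathcal F$, and \eqref{e:pack} for
$Q\in\mathcal F$. Together with \eqref{e:orth} and \eqref{e:sparse}, they give
\begin{equation}\label{e:coeff}
\sum_{Q\ne Q^0}c_Q^2\|\varphi_Q\|_w^2
\le16\mathscr T^2\sum_Q|\delta_Qf|^2\sigma(Q)
+64\mathscr T^2\sum_{F\in\mathcal F}\bigl([\,|f|\,]^\sigma_F\bigr)^2\sigma(F)
\lesssim\mathscr T^2\|f\|_\sigma^2 .
\end{equation}
Second, for all $j\ge0$,
\begin{equation}\label{e:decay}
|\langle\varphi_Q,D^j_Qg\rangle_w|\lesssim2^{-j}\|\varphi_Q\|_w\|D^j_Qg\|_w .
\end{equation}
For $j=0$ this is Cauchy--Schwarz. For $j\ge1$, each $\Delta_Jg$ has mean zero, so
\[
\langle\varphi_Q,D^j_Qg\rangle_w
=\sum_{J\in\ch^j(Q)}\bigl\langle\varphi_Q-[\varphi_Q]^w_J,\Delta_Jg\bigr\rangle_w .
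\]
Each $J$ here lies in a child $K$ of $Q$ with $\ell(J)\le2^{1-j}\ell(K)$. Thus \eqref{e:decay}
follows from Cauchy--Schwarz and Lemma~\ref{l:partition}(c).

Combining \eqref{e:decay}, \eqref{e:coeff} and \eqref{e:orth},
\begin{align*}
\sum_{Q\ne Q^0}|c_Q\langle\varphi_Q,P_Qg\rangle_w|
&\lesssim\sum_{j\ge0}2^{-j}\Bigl[\sum_{Q\ne Q^0}c_Q^2\|\varphi_Q\|_w^2\Bigr]^{1/2}
\Bigl[\sum_Q\|D^j_Qg\|_w^2\Bigr]^{1/2}
\\
&\lesssim\mathscr T\|f\|_\sigma\|g\|_w .
\end{align*}
This proves Lemma~\ref{l:above}. \qed

\section{The Disjoint Form}

We prove Lemma~\ref{l:disjoint}. For $h\in L^2(\sigma)$ and $h'\in L^2(w)$ put
\[
B_Q(h,h')\equiv\sum_{\substack{K,K'\in\ch(Q)\\K\ne K'}}
\int_K\int_{K'}k(x-y)h(y)h'(x)\,\sigma(dy)\,w(dx).
\]
This converges absolutely by Lemma~\ref{l:partition}(b). By \eqref{e:dominate},
$B^{\textup{disjoint}}_\varepsilon$ tends to $\sum_QB_Q(P_Qf,P_Qg)$ as $\varepsilon\to0$.

We claim that
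\begin{equation}\label{e:smooth}
|B_Q(h,D^j_Qg)|\lesssim2^{-j}H_{\ch(Q)}(h,D^j_Qg).
\end{equation}
This is trivial for $j\le1$. For $j\ge2$, let $J\in\ch^j(Q)$, and write $J\subset L\subset K$ with
$K\in\ch(Q)$ and $L\in\ch(K)$. By Lemma~\ref{l:partition}(a),
\[
\diam J\le2^{2-j}\diam L\le2^{2-j}\dist(J,K^c).
\]
Hence $|k(x-y)-k(x_J-y)|\lesssim2^{-j}|x-y|^{-d}$ for $x\in J$ and $y\notin K$. As $\Delta_Jg$ has
mean zero, it follows that
\[
\Bigl|\int_Jk(x-y)\Delta_Jg(x)\,w(dx)\Bigr|
\lesssim2^{-j}\int_J\frac{|\Delta_Jg(x)|}{|x-y|^d}\,w(dx),\qquad y\notin K .
\]
Integrate against $|h|\,d\sigma$ over the other children of $Q$, and sum over the disjoint cubes
$J$. This proves \eqref{e:smooth}.

The same argument applies in the first variable. Using the better of the two bounds, and then
Lemma~\ref{l:partition}(b), we get
\[
|B_Q(D^i_Qf,D^j_Qg)|\lesssim2^{-\max\{i,j\}}\mathscr A_2^{1/2}\|D^i_Qf\|_\sigma\|D^j_Qg\|_w .
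\]
Cauchy--Schwarz in $Q$ and \eqref{e:orth} now give
\[
\sum_Q|B_Q(P_Qf,P_Qg)|
\lesssim\mathscr A_2^{1/2}\|f\|_\sigma\|g\|_w\sum_{i,j\ge0}2^{-\max\{i,j\}}
\lesssim\mathscr A_2^{1/2}\|f\|_\sigma\|g\|_w .
\]
This proves Lemma~\ref{l:disjoint}, and with it $\mathscr N\lesssim\mathscr R$. \qed

\section{Necessary Conditions}\label{s:nec}

Now assume only \eqref{e:N} and the absence of common point masses. Up to sign, the components of
$\Rz^\varepsilon_w$ are the adjoints of those of $\Rz^\varepsilon_\sigma$. So the dual of
\eqref{e:N} holds with constant $\sqrt n\,\mathscr N$, and $\mathscr T\le\sqrt n\,\mathscr N$. By
symmetry, it remains to prove \eqref{e:A2} with $\mathscr A_2\lesssim\mathscr N^2$.

The complement of $2Q$ is covered by the $2n$ cones
\[
\{y\notin2Q:\ \pm(y-x_Q)_i=|y-x_Q|_\infty\},\qquad1\le i\le n .
\]
For $y$ in one such cone and $x\in Q$, the component $k_i(x-y)$ has a fixed sign, and
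$|k_i(x-y)|\gtrsim|y-x_Q|^{-d}$. Let $E$ be a bounded Borel subset of the cone. Apply \eqref{e:N},
with $\varepsilon<\ell(Q)/2$, to $f(y)=|y-x_Q|^{-d}\one_E(y)$. This gives
$w(Q)\|f\|_\sigma^4\lesssim\mathscr N^2\|f\|_\sigma^2$. Exhausting each cone by such sets, we obtain
\begin{equation}\label{e:hole}
w(Q)\int_{(2Q)^c}\frac{\sigma(dy)}{|y-x_Q|^{2d}}\lesssim\mathscr N^2 .
\end{equation}

To treat the part near $Q$, let $\mathcal E_j$ be the set of pairs $(I,I')$ of dyadic subcubes of
$Q$, of side $2^{-j}\ell(Q)$, that do not touch but whose dyadic parents do. A cube belongs to
boundedly many such pairs. For each pair, \eqref{e:hole} applied to $I$ gives
$w(I)\sigma(I')\lesssim\mathscr N^2\ell(I)^{2d}$. As $j$ varies, the products $I\times I'$ cover
$Q\times Q$ apart from the diagonal, which is $w\times\sigma$-null. Therefore
\begin{align*}
w(Q)\sigma(Q)
&\lesssim\mathscr N\sum_{j\ge1}\bigl(2^{-j}\ell(Q)\bigr)^d
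\sum_{(I,I')\in\mathcal E_j}w(I)^{1/2}\sigma(I')^{1/2}
\\
&\lesssim\mathscr N\ell(Q)^d\,w(Q)^{1/2}\sigma(Q)^{1/2}.
\end{align*}
So $w(Q)\sigma(Q)\lesssim\mathscr N^2\ell(Q)^{2d}$ for every cube. Applying this to $2Q$ and adding
\eqref{e:hole} gives \eqref{e:A2}. The proof of Theorem~\ref{t:main} is complete. \qed

\begin{thebibliography}{99}

\bibitem{ASU} M.~Alexis, E.~T. Sawyer and I.~Uriarte-Tuero,
\emph{A $T1$ theorem for general Calder\'on--Zygmund operators with doubling weights, and optimal
cancellation conditions, II}, arXiv:2111.06277.

\bibitem{GP} C.~Grigoriadis and M.~Paparizos,
\emph{Counterexample to the off-testing condition in two dimensions}, arXiv:2004.06207.

\bibitem{H} T.~P. Hyt\"onen,
\emph{The two-weight inequality for the Hilbert transform with general measures},
Proc. Lond. Math. Soc. \textbf{117} (2018); arXiv:1312.0843.

\bibitem{HP} T.~P. Hyt\"onen and C.~P\'erez,
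\emph{Sharp weighted bounds involving $A_\infty$}, Anal. PDE \textbf{6} (2013), 777--818.

\bibitem{L} M.~T. Lacey,
\emph{Two-weight inequality for the Hilbert transform: a real variable characterization, II},
Duke Math. J. \textbf{163} (2014), 2821--2840.

\bibitem{LSSU} M.~T. Lacey, E.~T. Sawyer, C.-Y. Shen and I.~Uriarte-Tuero,
\emph{Two-weight inequality for the Hilbert transform: a real variable characterization, I},
Duke Math. J. \textbf{163} (2014), 2795--2820.

\bibitem{LSU} M.~T. Lacey, E.~T. Sawyer and I.~Uriarte-Tuero,
\emph{A two weight inequality for the Hilbert transform assuming an energy hypothesis},
J. Funct. Anal. \textbf{263} (2012); arXiv:1001.4043.

\bibitem{LW} M.~T. Lacey and B.~D. Wick,
\emph{Two weight inequalities for Riesz transforms: uniformly full dimension weights},
arXiv:1312.6163.

\bibitem{LSSW} J.~Li, C.-Y. Shen, E.~T. Sawyer and B.~D. Wick,
\emph{Two-weight $T1$ theorem for fractional Riesz transforms: one measure supported on a
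$C^{1,\mathrm{Dini}}$ curve}, arXiv:2610.16123.

\bibitem{Mc} E.~J. McShane,
\emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem{Mu} B.~Muckenhoupt,
\emph{Hardy's inequality with weights}, Studia Math. \textbf{44} (1972), 31--38.

\bibitem{NTV1} F.~Nazarov, S.~Treil and A.~Volberg,
\emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. \textbf{190} (2003), 151--239.

\bibitem{NTV2} F.~Nazarov, S.~Treil and A.~Volberg,
\emph{Two weight estimate for the Hilbert transform and corona decomposition for non-doubling
measures}, arXiv:1003.1596.

\bibitem{SSU} E.~T. Sawyer, C.-Y. Shen and I.~Uriarte-Tuero,
\emph{A two weight theorem for $\alpha$-fractional singular integrals with an energy side
condition}, Rev. Mat. Iberoam. \textbf{32} (2016), 79--174.

\bibitem{SSU2} E.~T. Sawyer, C.-Y. Shen and I.~Uriarte-Tuero,
\emph{A two weight fractional singular integral theorem with side conditions, energy and $k$-energy
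dispersed}, arXiv:1603.04332.

\end{thebibliography}

\end{document}
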